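\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ud}{u^{\dagger}}
\newcommand{\td}{\theta^{\dagger}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\rd}{\,\mathrm{d}}
\newcommand{\sfT}{\mathsf{T}}
\newcommand{\sfL}{\mathsf{L}}
\newcommand{\sfd}{\mathsf{d}}
\newcommand{\Reg}{\mathrm{Reg}}
\DeclareMathOperator*{\argmin}{argmin}
\DeclareMathOperator*{\argmax}{argmax}
\DeclareMathOperator{\tr}{tr}

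\begin{document}

\title[Empirical Bayes in Gaussian Process Optimization]{Consistency and Regret of Empirical Bayes in Gaussian Process Optimization with Unknown Smoothness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gaussian process optimization is normally run with hyperparameters that are refitted by maximum marginal likelihood as the data arrive. The fitted model chooses the next observation, and so it influences the evidence by which it will be judged. We analyze this loop for a Mat\'ern field on the unit cube whose smoothness, amplitude, lengthscales and noise variance are all unknown. We prove that the upper confidence bound algorithm, with a polylogarithmic exploration parameter and no initial design or forced exploration, has cumulative regret at most $\sqrt N$ times a power of $\log N$ after $N$ steps. This holds in every dimension and for every smoothness. Along the way the algorithm recovers the smoothness consistently, and its credible bands cover the truth at all times. The main step is a theorem valid for arbitrary sequential sampling rules. It bounds the error of the empirical Bayes estimator, and of the resulting predictor, in terms of two geometric features of the realized design. The regret bound also covers expected improvement with an inflated variance.
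\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background and Context}
Gaussian process (GP) optimization searches for the maximum of an expensive function by letting a GP posterior decide where to evaluate next. At least since \cite{JSW}, the usual way to choose the kernel has been empirical Bayes (EB), that is, maximization of the marginal likelihood. Regret theory, beginning with \cite{SKKS}, has mostly assumed that the kernel is known. Whether the guarantees survive estimation is a long-standing question \cite{Bull,WdF,BKS,ZAO}. Recent work \cite{Wang} treats an estimated amplitude and lengthscale when the smoothness and the noise level are given. Smoothness is the most delicate parameter, since an error in it can change the posterior variance by a power of the sample size. This paper gives a positive answer for the Mat\'ern model with all of its parameters estimated.

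\subsection{Gaussian Process Optimization}
Let $D=[0,1]^d$ and let $\ud:D\to\bR$ be the objective. At step $i$ we choose $x_i\in D$ using the earlier data and observe
\[y_i=\ud(x_i)+\zeta_i\, ,\]
where the $\zeta_i$ are independent centered Gaussian errors. Performance is measured by the cumulative regret
\[\Reg_N=\sum_{i=1}^N\Bigl(\max_D\ud-\ud(x_i)\Bigr)\, .\]
A hyperparameter $\theta$ specifies a kernel $K_\theta$ and a noise variance $\eta_\theta$. Write $\cX_n=(x_1,\dots,x_n)$, $y=(y_1,\dots,y_n)^\sfT$ and $\Sigma_n(\theta)=K_\theta(\cX_n,\cX_n)+\eta_\theta I$. The posterior mean and variance are
\begin{align*}
m_n(x,\theta)&=K_\theta(x,\cX_n)\Sigma_n(\theta)^{-1}y\, ,\\
\sigma_n^2(x,\theta)&=K_\theta(x,x)-K_\theta(x,\cX_n)\Sigma_n(\theta)^{-1}K_\theta(\cX_n,x)\, .
\end{align*}

\subsection{The Empirical Bayes Approach}
\subsubsection{The Algorithm}
The EB estimator over a compact set $\Theta_0$ is
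\begin{equation}\label{eq:EB}
\hat\theta_n\in\argmin_{\theta\in\Theta_0}\sfL_n(\theta),\qquad \sfL_n(\theta)=y^\sfT\Sigma_n(\theta)^{-1}y+\log\det\Sigma_n(\theta)\, .
\end{equation}
Put $\hat m_n=m_n(\cdot,\hat\theta_n)$ and $\hat\sigma_n=\sigma_n(\cdot,\hat\theta_n)$. Starting from any $x_1$, the upper confidence bound algorithm (GP-UCB) with exploration parameters $\beta_n$ selects
\begin{equation}\label{eq:UCB}
x_{n+1}\in\argmax_{x\in D}\ \hat m_n(x)+\sqrt{\beta_n}\,\hat\sigma_n(x)\, .
\end{equation}
Ties are broken in any measurable way.

\subsubsection{Guiding Observations and Goals}
The design depends on both the field and the noise. Conditionally on the design, the data are therefore no longer Gaussian, and the usual analysis of $\sfL_n$ is unavailable. Moreover, a successful optimizer spends nearly all of its samples close to the maximum, where they say little about $\theta$. Three questions arise.
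\begin{enumerate}
\item Consistency: does $\hat\theta_n$ recover the smoothness from such data?
\item Calibration: does $\hat\sigma_n$ still bound the error $|\ud-\hat m_n|$, up to logarithmic factors?
\item Regret: does \eqref{eq:EB}--\eqref{eq:UCB} achieve the rate that is possible with a known kernel?
\end{enumerate}

\subsection{Our Contributions}
We answer these questions when $\ud$ is drawn from a Mat\'ern process with an unknown parameter.

\subsubsection{Consistency and Calibration}
Theorem \ref{thm:EB} applies to every sequential sampling rule. It involves the resolution $r_n$ achieved over the whole domain and the information gain $\gamma_n$. Suppose $r_n$ is small and $\gamma_n$ exceeds $r_n^{-d}$ by at most a logarithmic power. Then, up to logarithmic factors, EB estimates the smoothness with error $\gamma_n^{-1/2}$ and its credible band is valid.

\subsubsection{Regret}
Theorem \ref{thm:regret} shows that GP-UCB maintains this balance by itself when $\beta_n$ is a sufficiently large power of $\log n$. Its regret is then at most $\sqrt N$ times a logarithmic power, for all dimensions and smoothnesses. The exponent $1/2$ cannot be lowered in general, even for a known kernel, by the one-dimensional lower bound of \cite{Scarlett}.

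\subsection{Literature Review}
\subsubsection{Learning the Smoothness}
Chen, Owhadi and Stuart \cite{COS} proved that EB recovers the smoothness from noiseless lattice data on the torus. They expressed the quadratic term of the loss through squared Fourier coefficients. They estimated the determinant one dyadic level at a time through Schur complements, following \cite{OS}. Our proofs contain analogues of these two devices. Later work treats quasi-uniform designs \cite{Karvonen,KKM} and joint estimation with the amplitude \cite{Petit}; see \cite{SW,QBL} for recent fixed-domain likelihood theory. To our knowledge, these results all require locations that are chosen independently of the field.

\subsubsection{Regret with a Known Kernel}
Srinivas et al.\ \cite{SKKS} bounded the regret of GP-UCB through the largest possible information gain. For Mat\'ern smoothness $\nu$ this leads to the exponent $(\nu+d)/(2\nu+d)$ \cite{VKP}. Iwazaki \cite{Iwazaki} obtained the exponent $1/2$ for sufficiently smooth Mat\'ern kernels by bounding the information gain of the realized design instead. We use this idea. We also count nearly optimal cells, as was done for Brownian motion in \cite{GVM,WTS}.

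\subsubsection{Regret with an Unknown Kernel}
For a fixed objective in a reproducing kernel Hilbert space (RKHS), Bull \cite{Bull} showed that expected improvement with standard parameter estimates can fail to converge. Guarantees in that setting come from constraining the estimates \cite{WdF}, enlarging the function class on a schedule \cite{BKS}, or balancing several candidate models \cite{ZAO}. Worst-case adaptation of the cumulative regret to unknown smoothness is impossible \cite{LC,LS}.

The closest work is that of Wang \cite{Wang}, who studies GP-UCB with sequential maximum likelihood for a random Mat\'ern objective. There the marginal variance and the lengthscale are estimated, while the smoothness and the noise variance are known, and the analysis does not go through convergence of the estimates. We estimate all of these parameters, allow anisotropy, and derive the regret bound from a convergence rate for the estimator.

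\subsection{Organization}
Section \ref{sec:main} states the two theorems and the estimates behind them. Section \ref{sec:more} applies them to two further sampling rules, and Section \ref{sec:conclusion} discusses their limits. Detailed proofs are collected in Section \ref{sec:proofs}.

\section{Parameter Learning and Optimization for the Mat\'ern Model}\label{sec:main}

\subsection{The Mat\'ern Model}
\subsubsection{The Kernel}
For $\theta=(s_\theta,B_\theta,\kappa_\theta,\eta_\theta)$, with $B_\theta$ a symmetric positive definite matrix, let
\[K_\theta(x,x')=\int_{\bR^d}e^{i\xi\cdot(x-x')}S_\theta(\xi)\rd\xi,\qquad S_\theta(\xi)=(\kappa_\theta+\xi^\sfT B_\theta\xi)^{-s_\theta}\, .\]
These are exactly the Mat\'ern kernels with smoothness $\nu_\theta=s_\theta-d/2$, arbitrary amplitude and arbitrary lengthscale matrix. The amplitude has been absorbed into $(B_\theta,\kappa_\theta)$. Fix $\epsilon\in(0,1/2)$ and define the convex set
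\[\Theta=\bigl\{\theta:\ \nu_\theta,\ \kappa_\theta,\ \eta_\theta\text{ and the eigenvalues of }B_\theta\text{ lie in }[\epsilon,1/\epsilon]\bigr\}\, .\]
The search set $\Theta_0$ in \eqref{eq:EB} is any closed subset of $\Theta$. Thus isotropic kernels, one lengthscale per coordinate, and a finite list of smoothness values are all covered.

\subsubsection{The Ground Truth}
We assume that $\ud$ is a centered GP with kernel $K_{\td}$, independent of the noise, which has variance $\eta_{\td}$. Here $\td\in\Theta_0$. Quantities without a subscript $\theta$ refer to the truth, so $\td=(s,B,\kappa,\eta)$ and $\nu=s-d/2$.

\subsection{Sampling Rules and Designs}
Let $\cF_n$ be generated by the first $n$ observations and by any independent randomization. A \emph{sampling rule} specifies each $x_{n+1}$ as a measurable function of this information. We describe the design it produces by
\begin{equation}\label{eq:design}
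r_n=\sup_{x\in D}\sigma_n(x,\td)^{1/\nu},\qquad \gamma_n=\log\det\bigl(I+\eta^{-1}K(\cX_n,\cX_n)\bigr)\, ,
\end{equation}
together with
\[M_n=\gamma_n+r_n^{-d},\qquad J_n=M_nr_n^d=1+\gamma_nr_n^d\, .\]
The length $r_n$ is the scale down to which the field is known everywhere, and $\gamma_n$ is twice the information gain. We think of $M_n$ as the effective sample size. The ratio $J_n$ is large when most of the information comes from a small part of the domain.

\begin{definition}\label{def:opt}
For $b\ge1$ and $\delta\in(0,1)$, set $\ell_n=b+\log(n/\delta)$ and $\beta_n=\ell_n^b$. A sampling rule is \emph{optimistic} if, for all $n\geq1$,
\begin{equation}\label{eq:opt}
\hat m_n(x_{n+1})+\ell_n\sqrt{\beta_n}\,\hat\sigma_n(x_{n+1})\ge\max_D\bigl(\hat m_n+\sqrt{\beta_n}\,\hat\sigma_n\bigr)\, .
\end{equation}
\end{definition}
GP-UCB is optimistic. The extra factor $\ell_n$ leaves room for inexact maximization and for other acquisition functions.

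\subsection{Consistency and Regret}
\subsubsection{Main Theorems}
\begin{theorem}[Regret]\label{thm:regret}
There is $b_0=b_0(d,\epsilon)$ with the following property. For every $\td\in\Theta_0$, $b\ge b_0$, $\delta\in(0,1)$ and every optimistic rule, in particular \eqref{eq:UCB}, with probability at least $1-\delta$:
\begin{enumerate}
\item $\Reg_N\le\beta_N^{1+d/(2\nu)}\sqrt N$ for all $N\ge1$;
\item $|\ud-\hat m_n|\le\frac12\sqrt{\beta_n}\,\hat\sigma_n$ on $D$ for all $n\ge1$;
\item the EB estimates of $s$, $B$ and $\eta$ converge to their true values.
\end{enumerate}
\end{theorem}

\begin{theorem}[Empirical Bayes under sequential sampling]\label{thm:EB}
There is $a=a(d,\epsilon)$ with the following property. Take any sampling rule, $n\ge1$ and $\ell\ge a+\log n$. Outside an event of probability $e^{-3\ell}$, if $r_n\le\ell^{-a}$, then every $\theta\in\Theta$ with $\sfL_n(\theta)\le\sfL_n(\td)$ satisfies, for all $x\in D$,
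\begin{gather}
|s_\theta-s|+|B_\theta-B|+|\eta_\theta-\eta|\le(\ell J_n)^aM_n^{-1/2}\, ,\label{eq:rate}\\
a^{-1}\sigma_n(x,\td)\le\sigma_n(x,\theta)\le a\,\sigma_n(x,\td)\, ,\label{eq:sd}\\
|\ud(x)-m_n(x,\theta)|\le(\ell J_n)^a\sigma_n(x,\theta)\, .\label{eq:band}
\end{gather}
\end{theorem}

\begin{remark}
Taking $\delta=1/N$ and applying the Cauchy--Schwarz inequality on the exceptional event gives $\bE\,\Reg_N\le\sqrt N(2+\log N)^C$, with $C=C(d,\epsilon,b)$, uniformly in $\td$.
\end{remark}

\begin{remark}
No claim is made about $\kappa$. For $d\le3$ it cannot be estimated consistently even from the whole path \cite{Zhang}. The proof must therefore tolerate an error of order one in this parameter.
\end{remark}

\subsubsection{Proof Strategy}
In \cite{COS}, the smoothness is detected through squared Fourier coefficients of the data, which have a known law because the design is a fixed lattice. We use a similar quantity for the unobserved field. Its energy in a frequency band has a law that does not depend on the sampling rule. Hence the posterior expectation of this energy is close to its prior expectation, however the data were collected. A change of measure extends this statement to every model whose likelihood is at least that of the truth.

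If the band is well resolved, the posterior expectation depends only weakly on the model. The parameter error is then bounded by a random fluctuation plus a small multiple of itself, and \eqref{eq:rate} follows. We need the full rate $M_n^{-1/2}$, because our bound on the shift of the posterior mean is about $\sqrt{M_n}$ standard deviations per unit of parameter error.

For the regret we use a multilevel determinant estimate resembling that of \cite{COS}. Each observation is assigned a level according to its own Schur complement. An optimistic rule visits few cells at each level, which keeps $J_n$ small.

\subsubsection{Notations}
We write $X\lesssim Y$ if $X\le CY$ with $C$ depending only on $d$ and $\epsilon$, and $X\simeq Y$ for a two-sided bound. The constants $c,C>0$ are of the same kind; in particular, they never depend on $b$.

In Subsections \ref{sec:toolkit} and \ref{sec:EB} we fix $n$ and $\ell\ge\ell_*+\log n$, where $\ell_*$ is a sufficiently large constant. We abbreviate $m_n(\cdot,\theta)$ and $\sigma_n(\cdot,\theta)$ to $m_\theta$ and $\sigma_\theta$, write $m,\sigma$ when $\theta=\td$, and drop $n$ from $r,\gamma,M,J$. We write $\sigma_i=\sigma_i(\cdot,\td)$ for the true standard deviation at time $i$. An event holds \emph{with high probability} if it fails with probability at most $e^{-4\ell}$. Finally, $\hat u(\xi)=\int u(x)e^{-i\xi\cdot x}\rd x$, and $G$ is the Fourier multiplier $(1+|\xi|^2)^{-1}$.

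\subsection{Toolkit: Multiresolution Estimates}\label{sec:toolkit}
We first recall standard facts about GP regression. The sampling rule does not involve $\theta$ and sees $\ud$ only through the data. Posteriors and likelihood ratios are therefore given by the same formulas as for a fixed design. The RKHS of $K_\theta$ is $H^{s_\theta}(\bR^d)$, on which we use the inner products
\[\langle u,w\rangle_\theta=(2\pi)^{-2d}\int\frac{\hat u\,\overline{\hat w}}{S_\theta}\rd\xi,\qquad \langle u,w\rangle_{n,\theta}=\langle u,w\rangle_\theta+\frac1{\eta_\theta}\sum_{i\le n}u(x_i)w(x_i)\, .\]
For $\theta=\td$ the two norms are written $\|\cdot\|$ and $\|\cdot\|_n$. The mean $m_\theta$ minimizes $\eta_\theta\|u\|_\theta^2+\sum_i(y_i-u(x_i))^2$, so
\begin{equation}\label{eq:normal}
\eta_\theta\langle m_\theta,u\rangle_{n,\theta}=\sum_{i\le n}y_iu(x_i)\quad\text{for all }u\, .
\end{equation}
For a finite signed measure $\lambda$ on $D$, the posterior variance of $\lambda(\ud)$ is
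\begin{equation}\label{eq:var}
v_\theta(\lambda)=\sup_{\|u\|_{n,\theta}\le1}\lambda(u)^2=\min_{c\in\bR^n}\Bigl\|K_\theta*\Bigl(\lambda-\sum_ic_i\delta_{x_i}\Bigr)\Bigr\|_\theta^2+\eta_\theta|c|^2\, .
\end{equation}
At the optimal $c$, the function $K_\theta*(\lambda-\sum_ic_i\delta_{x_i})$ represents $\lambda$ in $\langle\cdot,\cdot\rangle_{n,\theta}$.

The first three results below hold for every sequence of points.

\begin{lemma}[Resolution]\label{lem:res}
Let $\theta,\theta'\in\Theta$.
\begin{enumerate}
\item[(a)] $n^{-1}\lesssim\sigma_\theta^2\lesssim1$ and $|m_\theta|\lesssim|y|$ on $D$.
\item[(b)] If a cube $Q\subset D$ with side $h$ and center $z$ contains $k$ design points, counted with multiplicity, then
\[\sigma_\theta(z)^{-2}\lesssim h^{-2\nu_\theta}+k,\qquad\sup_Q\sigma_\theta^2\lesssim h^{2\epsilon}+1/k\, .\]
Consequently $\sup_D\sigma_{\theta'}\lesssim(\sup_D\sigma_\theta)^{\epsilon^2}$.
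\item[(c)] $\|u\|_{L^2(D)}\lesssim r^s\|u\|_n$ for $u\in H^s(\bR^d)$. Consequently $r^{-2s}\lesssim n$.
\end{enumerate}
\end{lemma}

Taking Schur complements one observation at a time gives
\begin{equation}\label{eq:chain}
\gamma=\sum_{i\le n}\log\bigl(1+\sigma_{i-1}^2(x_i)/\eta\bigr)\simeq\sum_{i\le n}\sigma_{i-1}^2(x_i)\, .
\end{equation}
In particular $1\lesssim M\lesssim n$. Given a constant $A$, we say that the index $i$ has \emph{level} $j\ge1$ if $A2^{-j\nu}<\sigma_{i-1}(x_i)\le A2^{-(j-1)\nu}$.

\begin{proposition}[Multilevel bound on the determinant]\label{prop:det}
There are constants $A$ and $C_0$ such that every $i\le n$ has a level $j\le C_0\ell$, and the indices of level $j$ with $x_i$ in a given cube of side $2^{-j}$ contribute at most $C\ell$ to \eqref{eq:chain}. Consequently $\gamma\lesssim\ell n^{d/(2s)}$.
\end{proposition}

The next lemma says that observations in a bounded domain carry a bounded amount of information per unit volume of frequency. It controls the effect of an error in $\kappa$.

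\begin{lemma}\label{lem:freq}
Let $w_\alpha=K*\mu_\alpha$, where the $\mu_\alpha$ are finite signed measures on $D$ indexed by a measure space. Suppose that $\int\langle w_\alpha,u\rangle^2\rd\alpha\lesssim\|u\|^2$ for all $u$, and that $\int\|w_\alpha\|^2\rd\alpha\lesssim M$. Then
\[\int\|Gw_\alpha\|^2\rd\alpha\lesssim\ell+M^{1-4/d}\, .\]
\end{lemma}

We also need two probabilistic results about the true model.

\begin{lemma}\label{lem:oracle}
For any sampling rule, with high probability,
\begin{gather*}
\sup_D|\ud|\lesssim\sqrt\ell,\qquad|y|^2\lesssim n\ell,\qquad|\ud-m|\lesssim\sqrt\ell\,\sigma\ \text{ on }D\, ,\\
\|m\|^2\lesssim\ell M,\qquad\|Gm\|^2\lesssim\ell(\ell+M^{1-4/d})\, .
\end{gather*}
\end{lemma}

\begin{proposition}[Few cells are nearly optimal]\label{prop:near}
With high probability, for all $j\le C_0\ell$ and $W\ge1$, at most $C\ell(W^2\ell)^{d/(2\nu)}$ dyadic cubes $Q\subset D$ of side $2^{-j}$ satisfy
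\[\sup_Q\ud\ge\max_D\ud-W2^{-j\nu}\, .\]
\end{proposition}
These five results are proved in Subsections \ref{pf:res}--\ref{pf:near}.

\subsection{Proof for the Empirical Bayes Estimator}\label{sec:EB}
We first reduce $\Theta$ to finitely many models that agree with the truth at extremely high frequencies. Let $\Xi=e^{4\ell/\epsilon}$, and take a $\Xi^{-1}$-net of $\Theta$ with at most $e^{C\ell}$ points. To a net point $\theta$ we attach the \emph{surrogate} model with noise variance $\eta_\theta$ and spectral density
\[S_\theta\mathbf 1_{\{|\xi|\le\Xi\}}+S\mathbf 1_{\{|\xi|>\Xi\}}\, .\]
When $\theta$ is a surrogate, $S_\theta$, $m_\theta$, $\sfL_n(\theta)$ and so on refer to this model. Formulas \eqref{eq:normal} and \eqref{eq:var} remain valid on its RKHS. Let $\bP_\theta$ be the joint law of the field and the data under this model and the given sampling rule. We call a surrogate \emph{plausible} if $\sfL_n(\theta)\le\sfL_n(\td)+1$.

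Part (b) below is a form of the classical passage from tests to likelihood ratios \cite{Schwartz}.

\begin{lemma}[Transfer]\label{lem:transfer}
\leavevmode
\begin{enumerate}
\item[(a)] If $|y|\le e^\ell$, each $\theta\in\Theta$ has a surrogate whose parameters, loss, and pointwise posterior mean and variance are within $e^{-2\ell}$ of its own.
\item[(b)] For each surrogate let $Z_\theta$ and $Z'_\theta$ be $\cF_n$-measurable, with
\[\|Z_\theta\|_{L^p(\bP_\theta)}+\|Z'_\theta\|_{L^p(\bP)}\lesssim p\quad\text{for all }p\ge\ell\, .\]
Then, with high probability under the true law $\bP$, every plausible $\theta$ satisfies $|Z_\theta|+|Z'_\theta|\lesssim\ell$.
\end{enumerate}
\end{lemma}

We now define the band energy. Fix a real $\phi\in C_c^\infty((0,1)^d)$ with $\int|\hat\phi|^2=1$, and let $\bA_R=\{R\le|\xi|\le2R\}$. For a surrogate $\theta$, let $s_-=\min(s,s_\theta)$, and let $\varsigma$ be the sign of $(S_\theta-S)*|\hat\phi|^2$. Set
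\[T(u)=R^{2s_-}\int_{\bA_R}\varsigma\,|\widehat{\phi u}|^2\rd\xi,\qquad\bar T(u)=R^{2s_-}\int_{\bA_R}|\widehat{\phi u}|^2\rd\xi\, .\]
Without an argument, $T$ and $\bar T$ are evaluated at the random field. The distance that they detect is
\[\sfd_R(\theta)=|s_\theta-s|+|B_\theta-B|+R^{-2}|\kappa_\theta-\kappa|\, .\]

\begin{proposition}[Bounds on the band energy]\label{prop:band}
There is a constant $R_0\geq2$ such that, for $R_0\le R\le e^{2\ell}$ and every surrogate $\theta$,
\begin{equation}\label{eq:sep}
\bE_\theta T-\bE T\ge cR^d\,\sfd_R(\theta)/\log R-C\, .
\end{equation}
Under both $\bP_\theta$ and $\bP$, the mean of $\bar T$ is at most $CR^d$, and the centered versions of $T$ and $\bar T$ have $L^p$ norm at most $CpR^{d/2}$ for $p\ge2$.
\end{proposition}

Estimating the band energy from local averages of the data gives a first, rough bound.

\begin{proposition}[Coarse consistency]\label{prop:coarse}
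There is a constant $a_0>0$ such that, with high probability, if $r\le\ell^{-a_0}$ then every plausible $\theta$ has $|s_\theta-s|\le1/\ell$.
\end{proposition}

At this accuracy the surrogate and the truth have equivalent norms, so their posteriors can be compared directly. Define the normalized error
\[\cE=\sqrt M\,\bigl(|s_\theta-s|+|B_\theta-B|+|\eta_\theta-\eta|+M^{-2/d}|\kappa_\theta-\kappa|\bigr)\, .\]

\begin{proposition}[Perturbation of the posterior]\label{prop:pert}
Suppose the bounds of Lemma \ref{lem:oracle} hold, and let $\theta$ be a surrogate with $|s_\theta-s|\le1/\ell$. Then $\|\cdot\|_\theta\simeq\|\cdot\|$, $v_\theta\simeq v$, $\|m_\theta\|\lesssim\|m\|$, and
\begin{equation}\label{eq:pmean}
\|m_\theta-m\|_n\lesssim\ell^{3/2}(1+\cE)\, .
\end{equation}
Suppose further that $\omega>0$ and that a family of finite signed measures on $D$ satisfies $\int\lambda_\alpha(u)^2\rd\alpha\lesssim\omega^2\|u\|_n^2$ for all $u$, and $\int v(\lambda_\alpha)\rd\alpha\lesssim\omega^2M$. Then
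\begin{equation}\label{eq:pvar}
\int|v_\theta(\lambda_\alpha)-v(\lambda_\alpha)|\rd\alpha\lesssim\omega^2\ell\sqrt M\,(1+\cE)\, .
\end{equation}
\end{proposition}

To obtain Theorem \ref{thm:EB}, take $R\simeq1/(\Lambda r)$ for a large $\Lambda$. The preceding results lead to an inequality of the form
\[\cE\lesssim\ell^2\sqrt J\Lambda^{d/2}+\ell^3\sqrt J\Lambda^{-\nu}(1+\cE)\, .\]
Lowering the band by the factor $\Lambda$ costs $\Lambda^{d/2}$ in statistical accuracy, but it reduces the influence of the prior by $\Lambda^{-s}$. Since $s>d/2$, the last term can be absorbed. This is a quantitative use of the missing information principle behind the EM algorithm \cite{DLR}. The details are in Subsections \ref{pf:transfer}--\ref{pf:EB}.

\subsection{Proof for the Regret}
Theorem \ref{thm:regret} is proved by induction on $n$ in Subsection \ref{pf:regret}. Ignoring powers of $\ell_n$ that do not depend on $b$, the argument runs as follows.
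\begin{itemize}
\item At first the exploration term dominates. The design spreads over $D$ whatever the estimates are, until $r_n$ is small enough for Theorem \ref{thm:EB}.
\item While the bands are valid, observations of level $j$ occur only where $\ud$ is within $\sqrt{\beta_n}2^{-j\nu}$ of its maximum. Propositions \ref{prop:det} and \ref{prop:near} then bound $\gamma_n$ by $\beta_n^{d/(2\nu)}$.
\item Optimism also bounds $r_n^{2\nu}$ by $\gamma_n/n+1/\beta_n$. The powers of $\beta_n$ cancel in $J_n$, so Theorem \ref{thm:EB} makes the next band valid once $b$ is large.
\end{itemize}

\section{More Sampling Rules}\label{sec:more}
\subsection{Expected Improvement}
Let $w=\sqrt{\beta_n}\hat\sigma_n$, $m^+=\max_D\hat m_n$ and $z=(\hat m_n-m^+)/w\le0$. Put $\psi(z)=\bE(z+Z)_+$ with $Z$ standard normal. Expected improvement with inflated variance, as in \cite{WdF}, takes $x_{n+1}$ to maximize $w\,\psi(z)$. The following comparison with GP-UCB is in the spirit of \cite{Bull}.

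\begin{proposition}
If $b$ exceeds a constant depending on $d$ and $\epsilon$, this rule is optimistic. Hence Theorem \ref{thm:regret} applies to it.
\end{proposition}
\begin{proof}
Let $x'$ maximize $\hat m_n+w$, and let $U=\hat m_n(x')+w(x')-m^+\ge0$. Then $z(x')\ge-1$ and $w(x')\ge U$. The function $\psi$ is increasing, and $\psi(z)\le e^{-z^2/2}$ for $z\le0$. Thus
\[w(x_{n+1})e^{-z(x_{n+1})^2/2}\ge\psi(-1)w(x')\, .\]
It follows that $U\lesssim w(x_{n+1})$ and, by Lemma \ref{lem:res}(a), that $|z(x_{n+1})|\lesssim\sqrt{\ell_n}$. Therefore
\[\max_D(\hat m_n+w)-\hat m_n(x_{n+1})=U+|z(x_{n+1})|\,w(x_{n+1})\lesssim\sqrt{\ell_n}\,w(x_{n+1})\, .\]
Since $\ell_n\ge b$, this gives \eqref{eq:opt}.
\end{proof}

\subsection{Uncertainty Sampling}
When the aim is to learn the whole function, a common choice is $x_{n+1}\in\argmax_D\hat\sigma_n$. The parameter estimates then converge at a polynomial rate.

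\begin{proposition}\label{prop:us}
For this rule, with probability at least $1-\delta$ and for all $n$, the EB estimates of $s,B,\eta$ have error at most $\ell_n^Cn^{-d/(4s)}$, and
\[\sup_D|\ud-\hat m_n|\le\ell_n^Cn^{-\nu/(2\nu+d)}\, .\]
Here $\ell_n=b_0+\log(n/\delta)$.
\end{proposition}
The proof is in Subsection \ref{pf:us}.

\section{Concluding Remarks}\label{sec:conclusion}
For a random Mat\'ern objective, GP-UCB can learn its kernel and noise level by maximum likelihood and still have regret of order $\sqrt N$, up to logarithmic factors. The reason is that an optimistic design gathers information about the parameters at nearly the same pace as its predictions become sensitive to them.

The result has several limits. The exponent $b_0$ is large and has not been optimized, and the classical choice $\beta_n\propto\log n$ is not covered. The parameter set is compact, so noiseless observations are excluded. The model is also assumed to contain the truth. It would be useful to know what happens under misspecification, and whether cross-validation criteria such as the kernel flow loss studied in \cite{COS} admit a similar theory. Lemma \ref{lem:transfer} is specific to the likelihood, so this would need a different argument.

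\section{Appendix: Proofs}\label{sec:proofs}
Fix $\chi\in C_c^\infty(\bR^d)$ with $\chi=1$ on $D$. Fix also $\varphi\in C_c^\infty((-1,1)^d)$ with $0\le\varphi\le1$ and $\varphi=1$ on $[-\frac12,\frac12]^d$. For a cube $Q$ with center $z$ and side $h$, put $\varphi_Q=\varphi((\cdot-z)/h)$.

All spectral densities considered, including the surrogates, are bounded by $C(1+|\xi|^2)^{-d/2-\epsilon}$. The corresponding fields thus have bounded variance and satisfy $\bE|u(x)-u(x')|^2\lesssim|x-x'|^{2\epsilon}$. By Kolmogorov's continuity theorem and Gaussian concentration, any centered Gaussian field with these two properties obeys
\begin{equation}\label{eq:holder}
\bigl(\bE\|u\|_{C^{\epsilon/2}(D)}^p\bigr)^{1/p}\lesssim\sqrt p,\qquad p\ge1\, .
\end{equation}

\subsection{Proof of Lemma \ref{lem:res}}\label{pf:res}
\begin{proof}
(a) We have $\sigma_\theta^2\le K_\theta(x,x)\lesssim1$, and testing the supremum in \eqref{eq:var} with $\chi$ gives $\sigma_\theta^{-2}\lesssim n$. Comparing $m_\theta$ with the zero function gives $\eta_\theta\|m_\theta\|_\theta^2\le|y|^2$, whence $|m_\theta|\lesssim|y|$.

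(b) For the first bound, test \eqref{eq:var} with $\varphi(2(\cdot-z)/h)$. This function is supported in the interior of $Q$ and has squared RKHS norm at most $Ch^{-2\nu_\theta}$. For the second, take $c_i=1/k$ at the points in $Q$ and $c_i=0$ elsewhere.

Now let $\bar\sigma=\sup_D\sigma_\theta$ and $h=(C\bar\sigma)^{1/\nu_\theta}$ with $C$ large. If $h>1$, the last claim follows from (a). Otherwise the first bound shows that every cube of side $h$ in $D$ contains at least $c\bar\sigma^{-2}$ points. The second bound, applied to $\theta'$, gives $\sigma_{\theta'}^2\lesssim h^{2\epsilon}+\bar\sigma^2\lesssim\bar\sigma^{2\epsilon^2}$.

(c) There is a single linear extension operator that is bounded from $H^k((0,1)^d)$ to $H^k(\bR^d)$ for every integer $k\ge0$ \cite[Ch.~VI]{Stein}. Let $\tilde u$ be the extension of $u|_D$. Then $\|\tilde u\|_{L^2}\lesssim\|u\|_{L^2(D)}$ and, by interpolation, $\|\tilde u\|\lesssim\|u\|$.

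Tile $\bR^d$ by cubes $Q$ of side $h\le1$. For $h=1$, the inequality $\sum_Q\|\varphi_Qw\|_{H^s}^2\lesssim\|w\|_{H^s}^2$ follows from the Leibniz rule for integer $s$, and from interpolation in general. Rescaling gives
\[\sum_Q\|\varphi_Q\tilde u\|^2\lesssim\|\tilde u\|^2+h^{-2s}\|\tilde u\|_{L^2}^2\, .\]
By \eqref{eq:var}, $u(x)^2\le r^{2\nu}\|\varphi_Q\tilde u\|_n^2$ for $x\in Q\cap D$. Integrating and summing over $Q$, we obtain
\[\|u\|_{L^2(D)}^2\lesssim h^dr^{2\nu}\|u\|_n^2+(r/h)^{2\nu}\|u\|_{L^2(D)}^2\, .\]
Take $h=Cr$ with $C$ large and absorb the last term. If $Cr>1$, the claim follows instead from $\|u\|_{L^2}\lesssim\|u\|$. The choice $u=\chi$ gives $r^{-2s}\lesssim n$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:det}}
\begin{proof}
Let $Q$ be a cube of side $h\le1$. Split a field with kernel $K$ into its parts with frequencies above and below $1/h$. The first part has variance at most $Ch^{2\nu}$. Let $P$ be the Taylor polynomial of the second part at the center of $Q$, of degree $k_0-1$, where $k_0=\lceil1/\epsilon\rceil+1$. On $Q$, the Taylor remainder has variance at most
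\[C\int_{|\xi|\le1/h}(h|\xi|)^{2k_0}S(\xi)\rd\xi\lesssim h^{2\nu}\, .\]
Thus on $Q$ the field is the sum of $P$, which has bounded variance and lies in a space of bounded dimension, and a field of variance at most $Ch^{2\nu}$.

The Gram matrix $\mathbf K$ of any $k$ points in $Q$ therefore satisfies $\mathbf K\preceq\mathbf K_1+\mathbf K_2$, with positive semidefinite matrices such that $\mathbf K_1$ has bounded rank, $\tr\mathbf K_1\lesssim k$ and $\tr\mathbf K_2\lesssim kh^{2\nu}$. Hence
\[\log\det(I+\mathbf K/\eta)\le\log\det(I+\mathbf K_1/\eta)+\tr\mathbf K_2/\eta\lesssim\log(2+k)+kh^{2\nu}\, .\]
Apply this to the points $x_i\in Q$, $i\le n$, with $\sigma_{i-1}(x_i)>Ah^\nu$. Discarding the other observations can only increase the conditional variances. By \eqref{eq:chain} for this subsequence, the left side is at least $ckA^2h^{2\nu}$. For $A$ large we conclude that $kh^{2\nu}\lesssim\ell$. With $h=2^{-j}$, each index of level $j$ contributes at most $Ch^{2\nu}$, and the bound for one cube follows.

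We also take $A^2\ge K(x,x)$, so that every index has a level. Levels are at most $C_0\ell$ by Lemma \ref{lem:res}(a). Finally, separating the levels $j\le j_0$ from the rest gives $\gamma\lesssim\ell2^{j_0d}+n2^{-2j_0\nu}$. Choose $2^{j_0}\simeq n^{1/(2s)}$.
\end{proof}

\subsection{Proof of Lemma \ref{lem:freq}}
\begin{proof}
Let $F(\xi)=S(\xi)\int|\hat\mu_\alpha(\xi)|^2\rd\alpha$, so that $\int F=\int\|w_\alpha\|^2\rd\alpha\lesssim M$. Since $\mu_\alpha$ is supported in $D$,
\[|\hat\mu_\alpha(\xi)|^2=\langle w_\alpha,\chi\cos(\xi\cdot{})\rangle^2+\langle w_\alpha,\chi\sin(\xi\cdot{})\rangle^2\, .\]
Both test functions have squared norm at most $C(1+|\xi|^2)^s\lesssim1/S(\xi)$. Hence $F\lesssim1$, and
\[\int\|Gw_\alpha\|^2\rd\alpha=\int\frac{F(\xi)\rd\xi}{(1+|\xi|^2)^2}\lesssim\int_{|\xi|\le M^{1/d}}\frac{\rd\xi}{(1+|\xi|^2)^2}+M^{1-4/d}\, .\]
The last integral is bounded for $d\le3$. It is at most $C\log(2+M)\lesssim\ell$ for $d=4$, and at most $CM^{1-4/d}$ for $d\ge5$.
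\end{proof}

\subsection{Proof of Lemma \ref{lem:oracle}}
\begin{proof}
The first two bounds follow from \eqref{eq:holder} and the Gaussian tails of the noise. Given $\cF_n$, the field $\ud-m$ is centered Gaussian with covariance dominated by $K$, so \eqref{eq:holder} applies to it. A union bound gives $|\ud-m|\lesssim\sqrt\ell\sigma$ on a grid of mesh $e^{-\ell/\epsilon}$. Moving to the nearest grid point changes $\ud-m$ by at most $C\sqrt\ell e^{-\ell/2}$ and $\sigma$ by at most $Ce^{-\ell}$. Since $\sigma\gtrsim e^{-\ell/2}$, the bound extends to $D$.

For the last two bounds, let $k_i$ be the true posterior covariance at time $i$. The updating formula reads
\[m=\sum_{i\le n}z_iw_i,\qquad w_i=\frac{k_{i-1}(\cdot,x_i)}{(\sigma_{i-1}^2(x_i)+\eta)^{1/2}}\, ,\]
where $w_i$ is $\cF_{i-1}$-measurable and $z_i$ is standard normal given $\cF_{i-1}$. By \eqref{eq:var}, $\|w_i\|^2\le\sigma_{i-1}^2(x_i)/\eta$, so $\sum_i\|w_i\|^2\lesssim M$. The kernel $K-\sum_iw_i\otimes w_i=k_n$ is positive semidefinite, so $\sum_i\langle w_i,u\rangle^2\le\|u\|^2$. Lemma \ref{lem:freq} gives $\sum_i\|Gw_i\|^2\lesssim\ell+M^{1-4/d}$.

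We finish with the hyperbolic cosine argument of \cite{Pinelis}. Convexity of $t\mapsto\cosh\sqrt t$ gives, in any Hilbert space,
\[\cosh\|u+w\|+\cosh\|u-w\|\le2\cosh\|u\|\cosh\|w\|\, .\]
Hence $\cosh(t\|\sum_{i\le k}z_iw_i\|)\exp(-\frac{t^2}2\sum_{i\le k}\|w_i\|^2)$ is a supermartingale in $k$, and
\[\bP\Bigl(\|m\|\ge x,\ \sum_i\|w_i\|^2\le V\Bigr)\le2e^{-x^2/(2V)}\, .\]
A union bound over dyadic $V\in[1,Cn]$ gives $\|m\|^2\lesssim\ell(1+\sum_i\|w_i\|^2)$ with high probability. The same argument applies to $Gm=\sum_iz_iGw_i$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:near}}\label{pf:near}
\begin{proof}
Fix $h=2^{-j}$ with $0\le j\le C_0\ell$. We first show that at most $C\ell$ cubes come within $h^\nu/\sqrt\ell$ of the maximum. Split the cubes into $2^d$ classes according to the parities of their coordinates, and work in one class.

The functions $\varphi_Q$ of this class have disjoint supports. Rescaling to $h=1$ and using the $H^{\lceil s\rceil}$ norm, we find a constant $c_1>0$ with $\|\sum_Qz_Qc_1h^\nu\varphi_Q\|^2\le\sum_Qz_Q^2$ for all real $z_Q$. Thus $K-c_1^2h^{2\nu}\sum_Q\varphi_Q\otimes\varphi_Q$ is a covariance, and in law
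\[\ud=g+c_1h^\nu\sum_QZ_Q\varphi_Q\, ,\]
where the $Z_Q$ are independent standard normal variables, independent of the continuous Gaussian field $g$. Condition on $g$. The variables $Y_Q=\sup_Q\ud/(c_1h^\nu)$ are then independent and normal with unit variance.

If the class has at most $5\ell$ cubes there is nothing to prove. Otherwise choose $t$ with $\sum_Q\bP(Y_Q>t)=5\ell$. With probability at least $1-e^{-5\ell}$, some $Y_Q$ exceeds $t$. In that case every cube to be counted has $Y_Q>t-\tau$, where $\tau=1/(c_1\sqrt\ell)$. Comparing normal densities gives, for all $z$ and $z_0$,
\[\bP(Z>z-\tau)\le e^{\tau z_0}\bP(Z>z)+\bP(Z>z_0-\tau)\, .\]
There are at most $e^{C\ell}$ cubes. Taking $z_0$ to be a large multiple of $\sqrt\ell$, we get $\sum_Q\bP(Y_Q>t-\tau)\lesssim\ell$. By Chernoff's bound, at most $C\ell$ of these events occur, except with probability $e^{-5\ell}$. A union bound over the classes and over $j$ proves the first claim.

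For general $W$, let $h'$ be the smallest power of two with $h'\ge h(W\sqrt\ell)^{1/\nu}$. If $h'\le1$, each cube in the statement lies in one of the $C\ell$ cubes of side $h'$ just counted, so there are at most $C\ell(h'/h)^d$ of them. If $h'>1$, the total number of cubes is at most $(h'/h)^d$.
\end{proof}

\subsection{Proof of Lemma \ref{lem:transfer}}\label{pf:transfer}
\begin{proof}
(a) On $\Theta$ we have $\int|\nabla_\theta S_\theta|\lesssim1$ and $\int_{|\xi|>\Xi}S_\theta\lesssim\Xi^{-2\epsilon}=e^{-8\ell}$. So the kernels and noise variances of $\theta$ and of its nearest surrogate differ uniformly by at most $Ce^{-8\ell}$. The matrices $\Sigma_n$ have bounded entries and are bounded below by $\epsilon I$. The loss, mean and variance therefore change by at most $Cn^3(1+|y|^2)e^{-8\ell}\le e^{-2\ell}$.

(b) On $\cF_n$, the density of $\bP$ with respect to $\bP_\theta$ is $\exp(\frac12\sfL_n(\theta)-\frac12\sfL_n(\td))$. By Markov's inequality,
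\[\bP(\theta\text{ is plausible},\ |Z_\theta|>Cp)\le e^{1/2}\,\bP_\theta(|Z_\theta|>Cp)\le e^{1/2-p}\, ,\]
and likewise $\bP(|Z'_\theta|>Cp)\le e^{-p}$. Take $p$ to be a large multiple of $\ell$ and sum over the net.
\end{proof}

\subsection{Proof of Proposition \ref{prop:band}}
\begin{proof}
\textit{Step 1: moments.} Let $Vu=R^{s_-}\widehat{\phi u}|_{\bA_R}$, viewed as a map from the RKHS of either model to $L^2(\bA_R)$. Both spectral densities are at most $C(1+|\xi|^2)^{-s_-}$. Since multiplication by $\phi$ is bounded on $H^{s_-}$, the operator norm of $V$ is bounded. Its squared Hilbert--Schmidt norm is the mean of $\bar T$. Under $\bP_\theta$ this is
\[R^{2s_-}\int_{\bA_R}S_\theta*|\hat\phi|^2\rd\xi\lesssim R^d\, ,\]
and the same holds under $\bP$. The variances of $T$ and $\bar T$ are at most $2\|V\|^2\|V\|_{\mathrm{HS}}^2\lesssim R^d$. A centered Gaussian quadratic form $X$ satisfies $\|X\|_{L^p}\le(p-1)\|X\|_{L^2}$ for $p\ge2$ \cite[Ch.~5]{Janson}, which gives the moment bounds.

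\textit{Step 2: separation of the spectral densities.} On $\bA_R$ the surrogate density is the Mat\'ern one. Put $t_\theta=\tr B_\theta$ and
\[\pi_\theta=\Bigl(2(s-s_\theta)\log R-s_\theta\log t_\theta,\ s_\theta,\ \frac{B_\theta}{t_\theta},\ \frac{\kappa_\theta}{R^2t_\theta}\Bigr)\, .\]
For $z\in\bA_1$ we have $\log(R^{2s}S_\theta(Rz))=\Phi(\pi_\theta)(z)$, where
\[\Phi(c,t,H,k)(z)=c-t\log(k+z^\sfT Hz),\qquad t>0,\ H\succ0,\ \tr H=1,\ k\ge0\, .\]
The map $\Phi$ is injective. Indeed, an identity on $\bA_1$ extends along rays by analyticity, and the growth at infinity determines $t$. The polynomial $e^{-c/t}(k+z^\sfT Hz)$ then determines $c,H,k$, because $\tr H=1$.

The derivative of $\Phi$ is injective as well. If it vanishes in a direction $(\dot c,\dot t,\dot H,\dot k)$ with $\tr\dot H=0$, the growth at infinity gives $\dot t=0$. Then $t(\dot k+z^\sfT\dot Hz)=\dot c(k+z^\sfT Hz)$. Taking traces gives $\dot c=0$, and so $\dot H=0$ and $\dot k=0$. It follows by compactness that $\Phi$ is bi-Lipschitz into $L^1(\bA_1)$ on compact convex sets.

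The point $\pi=\pi_{\td}$ and the last three coordinates of $\pi_\theta$ stay in fixed compact sets, whatever the value of $R$. If the first coordinate of $\pi_\theta$ exceeds a large constant in absolute value, then $|\Phi(\pi_\theta)-\Phi(\pi)|\ge1$ on $\bA_1$. Otherwise this difference is bounded and the bi-Lipschitz estimate applies. In both cases
\[\int_{\bA_R}\min\bigl(1,|\log(S_\theta/S)|\bigr)\rd\xi\gtrsim R^d\min(1,|\pi_\theta-\pi|)\, .\]
The first two coordinates give $|t_\theta-t_{\td}|\lesssim|\pi_\theta-\pi|\log R$, and hence $\sfd_R(\theta)\lesssim\min(1,|\pi_\theta-\pi|)\log R$. Since $\max(S_\theta,S)\simeq R^{-2s_-}$ on $\bA_R$, we conclude that
\begin{equation}\label{eq:sep0}
R^{2s_-}\int_{\bA_R}|S_\theta-S|\rd\xi\gtrsim R^d\,\sfd_R(\theta)/\log R\, .
\end{equation}

\textit{Step 3: the effect of the window.} Let $f=S_\theta-S$. By the choice of $\varsigma$,
\[\bE_\theta T-\bE T=R^{2s_-}\int_{\bA_R}\bigl|f*|\hat\phi|^2\bigr|\rd\xi\, .\]
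Consider the shell $R/2\le|\xi|\le3R$, noting that $3R\le\Xi$, and the segment joining $\td$ to $\theta$. There the derivatives of $\nabla_\xi S_\theta$ in $s_\theta$, $B_\theta$ and $\kappa_\theta$ are at most $CR^{-2s_--1}$ times $\log R$, $1$ and $R^{-2}$, respectively. So $|\nabla f|\lesssim R^{-2s_--1}\sfd_R(\theta)\log R$ on the shell.

Split the convolution at distance $R/2$. As $f$ is bounded and $|\hat\phi|^2$ is a rapidly decreasing probability density,
\[R^{2s_-}\int_{\bA_R}\bigl|f*|\hat\phi|^2-f\bigr|\rd\xi\lesssim R^{d-1}\sfd_R(\theta)\log R+1\, .\]
Together with \eqref{eq:sep0}, this proves \eqref{eq:sep} for $R\ge R_0$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:coarse}}
\begin{proof}
Take $R=\ell^8$, $h=1/\lceil R^{4s/\epsilon}\rceil$ and $k=\lceil h^{-\epsilon}\rceil$. Partition $D$ into cubes of side $h$, and let $\cG\in\cF_n$ be the event that each contains at least $k$ design points. If $r\le h^2$, Lemma \ref{lem:res}(b) shows that each cube contains at least $ch^{-4\epsilon}\ge k$ points. So $r\le\ell^{-a_0}$ implies $\cG$ for a suitable constant $a_0$.

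On $\cG$, define $\tilde u$ on each cube as the average of the first $k$ observations made there. Whether $x_i$ is one of these points is decided before $\zeta_i$ is drawn. The sum of their noise terms is therefore a martingale with Gaussian increments and total conditional variance at most $k/\epsilon$, so its $L^{2p}$ norm is at most $C\sqrt{pk}$. For $p\ge\ell$, taking the maximum over the cubes costs a factor $h^{-d/(2p)}\lesssim1$. With \eqref{eq:holder} we obtain, under either $\bP_\theta$ or $\bP$,
\[\bigl\|\mathbf 1_\cG\sup_D|\tilde u-\ud|\bigr\|_{L^{2p}}\lesssim\sqrt p\,h^{\epsilon/2}\, .\]
Plancherel's identity gives $|T(\tilde u)-T|\lesssim R^{2s}\sup_D|\tilde u-\ud|\,\sup_D(|\tilde u|+|\ud|)$. Hence
\[\|\mathbf 1_\cG(T(\tilde u)-T)\|_{L^p}\lesssim pR^{2s}h^{\epsilon/2}\le p\, .\]
By Proposition \ref{prop:band}, Lemma \ref{lem:transfer}(b) now applies to
\[Z_\theta=R^{-d/2}\mathbf 1_\cG\,(T(\tilde u)-\bE_\theta T),\qquad Z'_\theta=R^{-d/2}\mathbf 1_\cG\,(T(\tilde u)-\bE T)\, .\]
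Thus, with high probability, on $\cG$ every plausible $\theta$ has $\bE_\theta T-\bE T\lesssim\ell R^{d/2}$. By \eqref{eq:sep}, $|s_\theta-s|\lesssim\ell R^{-d/2}\log R\lesssim\ell^{-3}\log\ell$. This is at most $1/\ell$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:pert}}
\begin{proof}
Put $e_1=|s_\theta-s|+|B_\theta-B|+|\eta_\theta-\eta|$ and $e_2=|\kappa_\theta-\kappa|\lesssim1$. For $|\xi|\le\Xi$, the mean value theorem gives
\[|\log(S_\theta/S)|\lesssim\ell|s_\theta-s|+|B_\theta-B|+e_2(1+|\xi|^2)^{-1}\lesssim1\, ,\]
while $S_\theta=S$ for $|\xi|>\Xi$. So the norms of the two models are equivalent, and $v_\theta\simeq v$ by \eqref{eq:var}. The same bound and the Cauchy--Schwarz inequality give
\begin{equation}\label{eq:forms}
\begin{aligned}
|\eta_\theta\langle w,u\rangle_\theta-\eta\langle w,u\rangle|&\lesssim(\ell e_1\|w\|+e_2\|Gw\|)\,\|u\|\, ,\\
|\langle w,u\rangle_{n,\theta}-\langle w,u\rangle_n|&\lesssim(\ell e_1\|w\|_n+e_2\|Gw\|)\,\|u\|_n\, .
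\end{aligned}
\end{equation}

Let $g=m_\theta-m$. When we subtract the two versions of \eqref{eq:normal}, the data terms cancel and leave
\[\eta_\theta\|g\|_{n,\theta}^2=\eta\langle m,g\rangle-\eta_\theta\langle m,g\rangle_\theta\, .\]
Norm equivalence gives $\|g\|_n\lesssim\|m\|$, and so $\|m_\theta\|\lesssim\|m\|$. By \eqref{eq:forms} and Lemma \ref{lem:oracle},
\[\|g\|_n\lesssim\ell^{3/2}e_1\sqrt M+e_2\sqrt\ell\,(\sqrt\ell+M^{1/2-2/d})\lesssim\ell^{3/2}(1+\cE)\, .\]

For the variances, let $w_\alpha$ and $w_\alpha^\theta$ represent $\lambda_\alpha$ in $\langle\cdot,\cdot\rangle_n$ and $\langle\cdot,\cdot\rangle_{n,\theta}$. Then
\[v_\theta(\lambda_\alpha)-v(\lambda_\alpha)=\langle w_\alpha,w_\alpha^\theta\rangle_n-\langle w_\alpha,w_\alpha^\theta\rangle_{n,\theta},\qquad\|w_\alpha^\theta\|_n^2\simeq\|w_\alpha\|_n^2=v(\lambda_\alpha)\, .\]
Since $\|\cdot\|\le\|\cdot\|_n$, each $u$ has a companion $u'$ with $\langle\cdot,u\rangle=\langle\cdot,u'\rangle_n$ and $\|u'\|_n\le\|u\|$. Hence
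\[\int\langle w_\alpha,u\rangle^2\rd\alpha=\int\lambda_\alpha(u')^2\rd\alpha\lesssim\omega^2\|u\|^2\, ,\]
and Lemma \ref{lem:freq} applies to $w_\alpha/\omega$. By \eqref{eq:forms} and the Cauchy--Schwarz inequality, the left side of \eqref{eq:pvar} is at most
\[C\omega^2\sqrt M\,\bigl(\ell e_1\sqrt M+e_2(\sqrt\ell+M^{1/2-2/d})\bigr)\lesssim\omega^2\ell\sqrt M\,(1+\cE)\, .\qedhere\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:EB}}\label{pf:EB}
\begin{proof}
\textit{Step 1: the good event.} Let $T_0=\sum_{i\le n}(y_i-\ud(x_i))^2$. Under $\bP_\theta$ this is $\eta_\theta$ times a $\chi_n^2$ variable, so its centered $L^p$ norm is at most $Cp\sqrt n$. Conditional expectation contracts $L^p$ norms. Lemma \ref{lem:transfer}(b) and Proposition \ref{prop:band} therefore give, for all plausible $\theta$ and all powers of two $R\in[R_0,e^{2\ell}]$,
\begin{equation}\label{eq:typ}
\bigl|\bE_\theta[X|\cF_n]-\bE_\theta X\bigr|+\bigl|\bE[X|\cF_n]-\bE X\bigr|\lesssim
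\begin{cases}\ell R^{d/2},&X=T\text{ or }\bar T,\\ \ell\sqrt n,&X=T_0.\end{cases}
\end{equation}
We assume also the conclusions of Lemma \ref{lem:oracle} and Proposition \ref{prop:coarse}. Altogether we discard a probability of at most $C\ell e^{-4\ell}\le e^{-3\ell}$.

Suppose that $r\le\ell^{-a_0}$, and fix a plausible $\theta$. Then Proposition \ref{prop:pert} applies. We claim that
\begin{equation}\label{eq:claim}
\cE\le(\ell J)^C\, .
\end{equation}
Set $\Lambda=(\ell^4J)^{1/\nu}$. If $1/(\Lambda r)<2R_0$, then $M\lesssim J\Lambda^d$, and \eqref{eq:claim} follows from $\cE\lesssim\sqrt M$. Otherwise let $R$ be the largest power of two not exceeding $1/(\Lambda r)$. Then $R^d\le M$, and $R_0\le R\le e^{2\ell}$ by Lemma \ref{lem:res}(c). Put
\[\omega=(Rr)^s\simeq\Lambda^{-s},\qquad\rho=\sqrt M R^{-d/2}\simeq\sqrt J\Lambda^{d/2},\qquad\text{so that}\quad\omega\rho\lesssim\ell^{-4}\, .\]

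\textit{Step 2: the kernel parameters.} Let the $\lambda_\alpha$ be the real and imaginary parts of the functionals $u\mapsto R^{s_-}\widehat{\phi u}(\xi)$, for $\xi\in\bA_R$. By Plancherel's identity, Lemma \ref{lem:res}(c) and \eqref{eq:var},
\[\int\lambda_\alpha(u)^2\rd\alpha=\bar T(u)\lesssim\omega^2\|u\|_n^2,\qquad\int v(\lambda_\alpha)\rd\alpha\lesssim\omega^2R^d\le\omega^2M\, .\]
We have $\bE_\theta[T|\cF_n]=T(m_\theta)+\int\varsigma\,v_\theta(\lambda_\alpha)\rd\alpha$, and similarly for the truth and for $\bar T$. In particular, \eqref{eq:typ} gives $\bar T(m_\theta)+\bar T(m)\lesssim\ell R^d$. With $g=m_\theta-m$, the bound \eqref{eq:pmean} yields
\[|T(m_\theta)-T(m)|\le\bar T(g)^{1/2}\bigl(\bar T(m_\theta)^{1/2}+\bar T(m)^{1/2}\bigr)\lesssim\omega\ell^2R^{d/2}(1+\cE)\, .\]
Combining this with \eqref{eq:sep}, \eqref{eq:typ} and \eqref{eq:pvar}, we get
\[R^d\,\sfd_R(\theta)/\ell\lesssim\ell R^{d/2}+\bigl(\omega\ell^2R^{d/2}+\omega^2\ell\sqrt M\bigr)(1+\cE)\, .\]
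Multiplication by $\ell\sqrt MR^{-d}$ gives
\begin{equation}\label{eq:kernelpar}
\sqrt M\,\sfd_R(\theta)\lesssim\ell^2\rho+\bigl(\ell^3\omega\rho+\ell^2\omega^2\rho^2\bigr)(1+\cE)\lesssim\ell^2\rho+\ell^{-1}(1+\cE)\, .
\end{equation}

\textit{Step 3: the noise variance.} Here
\[\bE_\theta[T_0|\cF_n]=\sum_i(y_i-m_\theta(x_i))^2+\sum_i\sigma_\theta^2(x_i)\, .\]
By \eqref{eq:normal}, the first sum differs from its value at the truth by $-\eta_\theta\langle m_\theta,g\rangle_\theta-\eta\langle m,g\rangle$. This is at most $C\|m\|\,\|g\|_n\lesssim\ell^2\sqrt M(1+\cE)$ in absolute value. For the second sum we use \eqref{eq:pvar} with the measures $\delta_{x_i}$ and $\omega=1$. Its hypotheses hold because $\sum_iu(x_i)^2\le\eta\|u\|_n^2$ and $\sum_i\sigma^2(x_i)\le\sum_i\sigma_{i-1}^2(x_i)\lesssim M$. Thus \eqref{eq:typ} gives
\[n|\eta_\theta-\eta|\lesssim\ell\sqrt n+\ell^2\sqrt M(1+\cE)\, .\]
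By Lemma \ref{lem:res}(c), $M/n\lesssim Jr^{2\nu}\le J\Lambda^{-2\nu}\le\ell^{-8}$. Hence
\begin{equation}\label{eq:noisepar}
\sqrt M\,|\eta_\theta-\eta|\lesssim1+\ell^{-1}(1+\cE)\, .
\end{equation}

\textit{Step 4: conclusion.} Since $R^{-2}\ge M^{-2/d}$, adding \eqref{eq:kernelpar} and \eqref{eq:noisepar} gives $\cE\lesssim\ell^2\rho+\ell^{-1}(1+\cE)$. As $\ell\ge\ell_*$ is large, we can absorb the last term, and \eqref{eq:claim} follows.

This proves \eqref{eq:rate} for plausible surrogates. Proposition \ref{prop:pert} gives \eqref{eq:sd}. By \eqref{eq:var}, $|g|\le\sigma\|g\|_n$ on $D$, so \eqref{eq:band} follows from \eqref{eq:pmean}, \eqref{eq:claim} and Lemma \ref{lem:oracle}.

Finally, let $\theta\in\Theta$ satisfy $\sfL_n(\theta)\le\sfL_n(\td)$. We have $|y|\le e^\ell$ by Lemma \ref{lem:oracle}, and the surrogate provided by Lemma \ref{lem:transfer}(a) is plausible. Because $\sigma^2\gtrsim e^{-\ell}$ and $M\lesssim e^\ell$, errors of size $e^{-2\ell}$ only change the constants. Taking $a$ large completes the proof.
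\end{proof}

\subsection{Proof of Theorem \ref{thm:regret}}\label{pf:regret}
\begin{proof}
Apply Theorem \ref{thm:EB}, Lemma \ref{lem:oracle} and Proposition \ref{prop:near} at every $n$, with $\ell=\ell_n$. For $b_0$ large, all their conclusions hold outside an event of probability $3\sum_ne^{-3\ell_n}\le\delta$. The rest of the argument is deterministic. Note that $\sfL_n(\hat\theta_n)\le\sfL_n(\td)$, since $\td\in\Theta_0$.

We will choose a constant $q$ depending only on $d$ and $\epsilon$, and then $b_0\ge2q+2$. Consider the statements
\[(\mathrm V_n):\ \ |\ud-\hat m_n|\le\tfrac12\sqrt{\beta_n}\,\hat\sigma_n\ \text{ on }D,\qquad(\mathrm C_n):\ \ a^{-1}\sigma_n\le\hat\sigma_n\le a\sigma_n\ \text{ on }D\, .\]
By \eqref{eq:opt}, $(\mathrm V_n)$ implies, for every $x\in D$,
\[\ud(x)+\tfrac12\sqrt{\beta_n}\,\hat\sigma_n(x)\le\ud(x_{n+1})+2\ell_n\sqrt{\beta_n}\,\hat\sigma_n(x_{n+1})\, .\]
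This has two consequences:
\begin{align}
\max_D\ud-\ud(x_{n+1})&\le2\ell_n\sqrt{\beta_n}\,\hat\sigma_n(x_{n+1})\, ,\label{eq:gap}\\
\sup_D\hat\sigma_n&\lesssim\ell_n\hat\sigma_n(x_{n+1})+\sqrt{\ell_n/\beta_n}\, .\label{eq:fill}
\end{align}

\textit{Step 1: the initial phase.} Since $\ell_n\ge q$, the ratio $\ell_n^q/n$ is decreasing. The integers with $n\le\ell_n^q$ thus form an interval $\{1,\dots,n_0\}$, and $n_0\ge\frac12\ell_{n_0}^q$. For $n\le2n_0$ we have $n\le2\ell_n^q$, and Lemmas \ref{lem:res}(a) and \ref{lem:oracle} give
\[|\ud-\hat m_n|\lesssim\sqrt{n\ell_n}\lesssim\ell_n^{q+1/2}\hat\sigma_n\, .\]
So $(\mathrm V_n)$ holds for $n\le2n_0$. In this range the last term of \eqref{eq:fill} is at most $C/n\lesssim\hat\sigma_n(x_{n+1})$, and it can be dropped.

Partition $D$ into cubes of side $1/\lfloor n_0^{1/(2d)}\rfloor$. One of them contains at least $\sqrt{n_0}$ of the first $n_0$ points; let $x_{i+1}$ be the last of these. Lemma \ref{lem:res}(b) gives $\hat\sigma_i(x_{i+1})\lesssim n_0^{-\epsilon/(2d)}$. By \eqref{eq:fill} and the last claim of Lemma \ref{lem:res}(b),
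\[\sup_D\sigma_{n_0}\le\sup_D\sigma_i\lesssim\bigl(\ell_{n_0}n_0^{-\epsilon/(2d)}\bigr)^{\epsilon^2}\, .\]
For $q$ large this gives $r_n\le\ell_{n_0}^{-2a}\le\ell_n^{-a}$ whenever $n_0\le n\le2n_0$. Theorem \ref{thm:EB} yields $(\mathrm C_n)$ for these $n$.

\textit{Step 2: the induction.} Let $n>2n_0$, and assume $(\mathrm V_i)$ and $(\mathrm C_i)$ for $n_0\le i<n$. Write $\ell=\ell_n$ and $\beta=\beta_n$. If an index $i\in(n_0,n]$ has level $j$, then \eqref{eq:gap} shows that $\ud(x_i)$ is within $C\ell\sqrt\beta\,2^{-j\nu}$ of the maximum. By Proposition \ref{prop:near}, such points occupy at most $C\ell(\ell^3\beta)^{d/(2\nu)}$ dyadic cubes of side $2^{-j}$. Summing over cubes and levels with Proposition \ref{prop:det}, we get
\begin{equation}\label{eq:gain}
\gamma_n\lesssim\ell^q+\ell^3(\ell^3\beta)^{d/(2\nu)}\, .
\end{equation}

By \eqref{eq:chain}, some $i\in[n/2,n)$ has $\sigma_i^2(x_{i+1})\lesssim\gamma_n/n$. For this $i$ we have $\beta/\beta_i\le(1+b^{-1}\log2)^b\le2$. Hence \eqref{eq:fill} and $(\mathrm C_i)$ give
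\begin{equation}\label{eq:rn}
r_n^{2\nu}\le r_i^{2\nu}\lesssim\ell^2\gamma_n/n+\ell/\beta\lesssim\ell^3n^{-\nu/s}+\ell/\beta\, ,
\end{equation}
where the last step uses $\gamma_n\lesssim\ell n^{d/(2s)}$. Since $n>\ell^q$, we obtain $r_n\le\ell^{-a}$ when $q$ and $b_0$ are large. This fixes $q$.

Raise \eqref{eq:rn} to the power $d/(2\nu)$ and multiply by $\gamma_n$:
\[\gamma_nr_n^d\lesssim\ell^{3d/(2\nu)}\,\gamma_nn^{-d/(2s)}+\gamma_n(\ell/\beta)^{d/(2\nu)}\, .\]
Use Proposition \ref{prop:det} in the first term and \eqref{eq:gain} in the second. The result is $J_n\le\ell^{C}$, with $C$ independent of $b$. Theorem \ref{thm:EB} now gives $(\mathrm C_n)$ and $|\ud-\hat m_n|\le\ell^{a(1+C)}\hat\sigma_n$. For $b_0\ge2a(1+C)+2$ this implies $(\mathrm V_n)$. The induction is complete, and claim (2) is proved.

\textit{Step 3: consistency and regret.} By \eqref{eq:rate} and \eqref{eq:rn}, for $n>2n_0$ the error in $(s,B,\eta)$ is at most
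\[\ell_n^Cr_n^{d/2}\le\ell_n^{C'}\bigl(n^{-d/(4s)}+\beta_n^{-d/(4\nu)}\bigr)\, ,\]
with $C'$ independent of $b$. This tends to zero if $b_0$ is large, which proves claim (3).

The first $2n_0$ steps contribute at most $C\ell_N^{q+1/2}$ to $\Reg_N$. If $N>2n_0$, then by \eqref{eq:gap}, $(\mathrm C_i)$, the Cauchy--Schwarz inequality, \eqref{eq:chain} and \eqref{eq:gain}, the remaining steps contribute at most
\[C\ell_N\sqrt{\beta_NN\gamma_N}\le\ell_N^{C''}\beta_N^{1/2+d/(4\nu)}\sqrt N\, ,\]
with $C''$ independent of $b$. Enlarging $b_0$ once more gives claim (1).
\end{proof}

\subsection{Proof of Proposition \ref{prop:us}}\label{pf:us}
\begin{proof}
We follow the preceding proof with $b=b_0$. Now $\sup_D\hat\sigma_n=\hat\sigma_n(x_{n+1})$, so \eqref{eq:fill} holds without its last term and without appeal to $(\mathrm V_n)$. Step 1 again gives $(\mathrm C_n)$ for $n_0\le n\le2n_0$. In Step 2, the bound \eqref{eq:rn} becomes $r_n^{2\nu}\lesssim\ell_n^3n^{-\nu/s}$. Then $J_n\le\ell_n^C$ follows from Proposition \ref{prop:det} alone, and Theorem \ref{thm:EB} propagates $(\mathrm C_n)$. Its bounds \eqref{eq:rate}--\eqref{eq:band} give both claims for $n>2n_0$.

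For $n\le2n_0$ we have $n\le2\ell_n^q$. The claims then hold after enlarging $C$, because $\Theta$ is bounded and $|\ud-\hat m_n|\lesssim\sqrt{n\ell_n}$.
\end{proof}

\end{document}
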